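\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{Measuring the failure of rigidity via small Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
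Let $F$ be a field containing a primitive $p$th root of unity. Let $F^{\{n\}}$ and $F^{(n)}$ be the fixed fields of the Frattini series and of the lower $p$-central series of its maximal pro-$p$ Galois group. For odd $p$, Chebolu, Min\'a\v{c} and Quadrelli proved that $F^{\{3\}}=F^{(3)}$ exactly when $F$ is $p$-rigid. We decide whether $F^{\{n\}}\subseteq F^{(m)}$ for every prime $p$, every such field, and all $m\geq n\geq3$. For $n=3$ the answer is a linear inequality in the dimension of the space spanned by $-1$ and the non-rigid $p$th power classes. For odd $p$ it follows that the inclusion $F^{\{3\}}\subseteq F^{(2p-1)}$ already forces $p$-rigidity, and that $2p-1$ is best possible. We find the corresponding optimal index for every $n$.
\end{abstract}

\maketitle

\section{Introduction}

Once an equation is known to be solvable by radicals, one may ask how many rounds of root extraction a solution requires. The answer depends on which roots are allowed in each round.

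Fix a prime $p$. Throughout, $F$ is a field containing a primitive $p$th root of unity, $F(p)$ is its maximal $p$-extension, and $G_F(p)=\Gal(F(p)/F)$. Put $F^{\{1\}}=F^{(1)}=F$. We obtain $F^{\{n+1\}}$ from $F^{\{n\}}$ by adjoining the $p$th roots of all its elements. We obtain $F^{(n+1)}$ from $F^{(n)}$ by adjoining only those $\sqrt[p]{\gamma}$, with $\gamma\in F^{(n)}$, for which $F^{(n)}(\sqrt[p]{\gamma})$ is Galois over $F$. Both towers exhaust $F(p)$, they agree for $n\le2$, and $F^{(n)}\subseteq F^{\{n\}}$. Our subject is how far the second tower lags behind the first.

Write $\dot F=F\smallsetminus\{0\}$ and $V=\dot F/\dot F^p$. Call a non-trivial class $[a]\in V$ \emph{non-rigid} if the norms from $F(\sqrt[p]{a})$ represent more than $p$ classes of $V$. For odd $p$, the field $F$ is \emph{$p$-rigid} if it has no such class. Chebolu, Min\'a\v{c} and Quadrelli showed that this is equivalent to $F^{\{3\}}=F^{(3)}$ \cite[Thm.~A]{CMQ}. The counterpart for $p=2$ is due to Adem, Gao, Karagueuzian and Min\'a\v{c} \cite{AGKM} (see also \cite{LS}). Quadrelli gave a group-theoretic version for finitely generated Bloch--Kato groups \cite{Qua}.

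When the two fields differ, the lag is measured by the socle length of the Galois module $J$ of $p$th power classes of $F^{(2)}$. This length was computed for several families with $p=2$ in \cite{AGKM}, and for $p$-adic fields by Eimer \cite{Eimer}. When $G_F(p)$ is free of finite rank, the module itself is described in \cite{HMNST}. We know of no earlier formula for general fields.

Two invariants govern the answer. Let $B=B(F)$ be the subspace of $V$ spanned by $[-1]$ and the non-rigid classes, as in \cite[\S3]{EM}, and put
\[b=b(F)=\dim_{\F_p}B.\]
The cyclic algebras $(a,c)_F$ define a pairing on $B$. We write $B\cup B$ for the subgroup of the Brauer group generated by its values. Put $\delta=1$ if the pairing is degenerate, that is, if some non-trivial element of $B$ is orthogonal to all of $B$. Otherwise put $\delta=0$.

\begin{thmA}
Let $p$ be any prime, let $F$ be a field containing a primitive $p$th root of unity, and let $m\geq3$. Then
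\[F^{\{3\}}\subseteq F^{(m)}\quad\Longleftrightarrow\quad m\geq(p-1)b+\delta+1.\]
In particular, $F^{\{3\}}$ lies in some $F^{(m)}$ if and only if $b$ is finite.
\end{thmA}

For odd $p$ one has $b=0$ if $F$ is $p$-rigid and $b\geq2$ otherwise. Thus \cite[Thm.~A]{CMQ} is the case $m=3$.

Theorem~A extends to the whole tower. For a finite $p$-group $Q$, let $s(Q)$ be the largest $s$ such that the $s$th power of the augmentation ideal of $\F_p[Q]$ is non-zero. Write $\Gamma=\Gamma^{\{1\}}\geq\Gamma^{\{2\}}\geq\cdots$ for the Frattini series of a pro-$p$ group $\Gamma$.

\begin{thmB}
Let $p$ and $F$ be as in Theorem~A, and let $n\geq3$.
\begin{enumerate}
\item[(a)] If $b\leq1$, then $F^{\{n\}}=F^{(n)}$.
\item[(b)] If $b$ is infinite, then $F^{\{n\}}$ lies in no $F^{(m)}$.
\item[(c)] If $2\leq b<\infty$, then $G_F(p)=A\rtimes\Gamma$, where $A$ is abelian, $\Gamma$ acts on $A$ through the cyclotomic character, and $H^1(\Gamma,\F_p)=B$. Put $s=s(\Gamma/\Gamma^{\{n-1\}})$. The least $m$ with $F^{\{n\}}\subseteq F^{(m)}$ is
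\[
\begin{cases}
s+2 & \text{if }\delta=1,\\
s+1 & \text{if }\delta=0\text{ and }\dim(B\cup B)\geq2,\\
s+3-2^{n-2} & \text{if }\delta=0\text{ and }\dim(B\cup B)=1.
\end{cases}
\]
\end{enumerate}
\end{thmB}

This yields the optimal test for rigidity at every level. Define $q_2=p^2$, $s_2=2p-2$ and
\begin{equation}\label{eq:rec}
q_{n+1}=q_n\,p^{\,q_n+1},\qquad s_{n+1}=s_n+(p-1)\,q_n\left(2+\frac{s_n}{2}\right).
\end{equation}

\begin{corC}
Let $p$ be odd and $n\geq3$. Then $F$ is $p$-rigid if and only if $F^{\{n\}}\subseteq F^{(s_{n-1}+1)}$, and no larger index has this property. In particular,
\[F\text{ is $p$-rigid}\iff F^{\{3\}}\subseteq F^{(2p-1)}\iff F^{\{4\}}\subseteq F^{(p^4-p^2+2p-1)}.\]
\end{corC}

The proofs depend on two deep results: the norm residue theorem, and Efrat's Elementary Type Conjecture, proved in a recent preprint of Pstr\k{a}gowski \cite{Pst}. The latter describes $G_F(p)$ only when $V$ is finite. One cannot reduce to that case by passing to finitely generated subgroups, since the inclusions we study are not inherited by subgroups. Instead we prove that, for a field of finite transcendence degree, an inclusion $F^{\{3\}}\subseteq F^{(m)}$ forces $V$ to be finite (Theorem~\ref{thm:finite}). This step does not use \cite{Pst}. It adapts an inequality from the theory of free actions of elementary abelian groups \cite{Car,ABIM}.

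Section~\ref{sec:prel} collects the tools. Section~\ref{sec:finite} treats fields with finitely many $p$th power classes. In Section~\ref{sec:general} we pass to arbitrary fields, prove the three results above, and determine the socle length of $J$.

\section{Preliminaries}\label{sec:prel}

\subsection{Pro-$p$ groups}
Subgroups are closed, and $H^i(G)$ means $H^i(G,\F_p)$. For a pro-$p$ group $G$ we write $d(G)=\dim H^1(G)$ and $\Phi(G)=G^p[G,G]$, and $\gamma_i(G)$ is the lower central series. Put $G^{(1)}=G^{\{1\}}=G$ and
\[G^{(n+1)}=(G^{(n)})^p[G^{(n)},G],\qquad G^{\{n+1\}}=\Phi(G^{\{n\}}).\]
Let $\nu_n(G)$ be the least $m$ with $G^{(m)}\leq G^{\{n\}}$, or $\infty$ if there is none. Epimorphisms preserve both series, so $\nu_n$ cannot increase on passing to a quotient.

Let $I_G$ be the augmentation ideal of $\F_p[[G]]$. The dimension subgroups $D_i(G)=\{g: g-1\in I_G^i\}$ satisfy $[D_i,D_j]\leq D_{i+j}$, $D_i^p\leq D_{pi}$ and Lazard's formula $D_i=\prod_{jp^h\geq i}\gamma_j^{p^h}$ \cite[Ch.~11--12]{DDMS}. Consequently
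\begin{equation}\label{eq:series}
\gamma_i(G)\leq G^{(i)}\leq D_i(G),\quad G^{\{n\}}\leq D_{2^{n-1}}(G),\quad D_i(G)=\gamma_i(G)D_{\lceil i/p\rceil}(G)^p.
\end{equation}

An \emph{orientation} of a pro-$p$ group $\Gamma$ is a homomorphism $\theta\colon\Gamma\to1+p\Z_p$. For an abelian pro-$p$ group $A$, let $A\rtimes_\theta\Gamma$ be the semidirect product with $gag^{-1}=a^{\theta(g)}$. We orient it by extending $\theta$ trivially on $A$.

\begin{lem}\label{lem:semi}
If $G=A\rtimes_\theta\Gamma$, then
\[G^{(n)}=A^{p^{n-1}}\rtimes\Gamma^{(n)}\quad\text{and}\quad G^{\{n\}}=A^{p^{n-1}}\rtimes\Gamma^{\{n\}}.\]
Hence the two series of $G$ coincide if $\Gamma$ is procyclic, and $\nu_n(G)=\nu_n(\Gamma)$ if $\nu_n(\Gamma)\geq n$.
\end{lem}

\begin{proof}
We have $\theta(\Gamma^{(n)})\subseteq1+p^n\Z_p$, so both $[A,\Gamma^{(n)}]$ and $[A^{p^{n-1}},\Gamma]$ lie in $A^{p^n}$. Therefore $A^{p^n}\Gamma^{(n+1)}$ is normal in $G$, and modulo this subgroup $A^{p^{n-1}}\Gamma^{(n)}$ is central and killed by $p$. The first formula follows by induction. The second follows by iterating the case $n=2$.
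\end{proof}

\subsection{Group algebras of finite $p$-groups}
Let $Q$ be a finite $p$-group, $R=\F_p[Q]$, $I=I_Q$, $s=s(Q)$ and $d_i=\dim D_i(Q)/D_{i+1}(Q)$. Put
\[h_Q(T)=\sum_{i\geq1}d_iT^i,\qquad f_Q(T)=\sum_{i\geq0}\dim(I^i/I^{i+1})\,T^i.\]
A \emph{Jennings system} is a list $g_1,\dots,g_l$, in any order, obtained by lifting a basis of each $D_i/D_{i+1}$ to $D_i$. These lifts are given weight $i$. By the theorem of Jennings and Quillen \cite{Jen,Qui}, the monomials
\[(g_1-1)^{e_1}\cdots(g_l-1)^{e_l},\qquad0\leq e_j<p,\]
of total weight at least $i$ form a basis of $I^i$. Thus
\begin{equation}\label{eq:jen}
f_Q=\prod_i(1+T^i+\dots+T^{(p-1)i})^{d_i},\qquad s=(p-1)\sum_i i\,d_i.
\end{equation}
In particular, $T^sf_Q(1/T)=f_Q(T)$. Since $R$ is a Frobenius algebra, the annihilator of $I^i$ has dimension $\dim R/I^i=\dim I^{s+1-i}$. So, for $0\le i\le s+1$,
\begin{equation}\label{eq:ann}
\text{the annihilator of $I^i$, on either side, is $I^{s+1-i}$.}
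\end{equation}

\subsection{Maximal pro-$p$ Galois groups}
Let $G=G_F(p)$, oriented by the cyclotomic character $\theta$. The fixed fields of $G^{(n)}$ and $G^{\{n\}}$ are $F^{(n)}$ and $F^{\{n\}}$ \cite[\S4.1]{CMQ}. Hence $\nu_n(G)$ is the least $m$ with $F^{\{n\}}\subseteq F^{(m)}$.

We identify $V$ with $H^1(G)$ by Kummer theory and write it additively. Put $\eps=[-1]$, which is zero for odd $p$. The cup product corresponds to the cyclic algebra. Thus for $a\neq0$ the space $a^\perp=\{c\in V:a\cup c=0\}$ consists of the classes of norms from the Kummer extension of $a$, and it contains $a+\eps$. The space $B$ is spanned by $\eps$ and the classes $a$ with $\dim a^\perp\geq2$. For odd $p$, if $a\ne0$ and $c\in a^\perp$ is independent of $a$, then both are non-rigid. This is why $b\neq1$ for odd $p$.

The norm residue theorem \cite{Voe} identifies $H^*(G)$ with the Milnor ring $K^M_*(F)/p$, and also with the $\F_p$-cohomology of the absolute Galois group of $F$. Every subgroup of $G$ is again a maximal pro-$p$ Galois group, so its cohomology is generated in degree one.

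By a \emph{$p$-adic Demu\v{s}kin group} we mean $\Gamma=G_K(p)$ for a finite extension $K/\Q_p(\zeta_p)$. We use the following facts \cite[Ch.~III, \S9 and Ch.~VII, \S5]{NSW}. The group has $d\geq3$ generators $x_i$ and one relator $r$, and its cup product is non-degenerate with values in $H^2(\Gamma)\cong\F_p$. In terms of $X_i=x_i-1$, the expansion of $r-1$ begins with $\sum c_{ij}X_iX_j$, where the matrix $(c_{ij})$ is invertible. For odd $p$, the rank $d$ is even and one can take
\begin{equation}\label{eq:dem}
r=x_1^q[x_1,x_2][x_3,x_4]\cdots[x_{d-1},x_d],
\end{equation}
where $q>1$ is a power of $p$.

\begin{thm}[{\cite[Thm.~1.3]{Pst}}]\label{thm:etc}
If $V$ is finite, then the oriented group $G_F(p)$ is of \emph{elementary type}. That is, it can be built by finitely many free pro-$p$ products and operations $\Delta\mapsto\Z_p\rtimes_\theta\Delta$ from the following groups: the trivial group; $\Z_p$ with any orientation; for $p=2$, the group $C_2$ of order $2$ with its non-trivial orientation; and $p$-adic Demu\v{s}kin groups with their cyclotomic orientations.
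\end{thm}

\section{Fields with finitely many $p$th power classes}\label{sec:finite}

\subsection{The non-rigid part of the Galois group}

\begin{defi}
A \textbf{block} is one of the non-trivial initial groups of Theorem~\ref{thm:etc}, or a group $\Z_p\rtimes_\theta\Delta$ with $\Delta\neq1$ of elementary type. A group $\Gamma$ is of
\begin{itemize}
\item \textbf{type I} if it is a free product of at least two blocks, one of which is $\Z_p$;
\item \textbf{type II} if it is a free product of at least two blocks, none of which is $\Z_p$, and $d(\Gamma)\geq3$;
\item \textbf{type III} if it is a $p$-adic Demu\v{s}kin group.
\end{itemize}
\end{defi}

The condition $d(\Gamma)\geq3$ in type II excludes only $C_2*C_2=\Z_2\rtimes_\theta C_2$. For a split extension, inflation is injective, and we treat it as an inclusion.

\begin{lem}\label{lem:cup}
\begin{enumerate}
\item[(a)] If $a\in H^1(\Z_p\rtimes_\theta\Delta)\smallsetminus H^1(\Delta)$ and $0\neq c\in H^1(\Delta)$, then $a\cup c\neq0$.
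\item[(b)] The cup product on $H^1(\Gamma)$ is degenerate in type I and non-degenerate in types II and III. Its values span a space of dimension at least $2$ in type II, and of dimension $1$ in type III.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In the Hochschild--Serre spectral sequence, the image of $a\cup c$ in $E_\infty^{1,1}\subseteq H^1(\Delta)\otimes H^1(\Z_p)$ is $\pm c\otimes a|_{\Z_p}\neq0$.

(b) By (a), every block other than $\Z_p$ has a non-degenerate cup product. In positive degrees, the cohomology of a free product is the direct sum of the cohomologies of the factors, and products between different factors vanish \cite[Ch.~IV, \S1]{NSW}.
\end{proof}

\begin{prop}\label{prop:normal}
If $V$ is finite, then $G=G_F(p)$ has the form $A\rtimes_\theta\Gamma$, where $A$ is a finite product of copies of $\Z_p$ and one of the following holds:
\begin{enumerate}
\item[(a)] $\Gamma$ is procyclic and $b\leq1$;
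\item[(b)] $\Gamma$ is of type I, II or III, and $B=H^1(\Gamma)$, so that $b=d(\Gamma)\geq2$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a construction of $G$ as in Theorem~\ref{thm:etc} and remove the outermost semidirect factors one at a time. If $C_2*C_2$ remains, remove one more. This gives $G=A\rtimes_\theta\Gamma$ with $\Gamma$ procyclic or of one of the three types.

For $p=2$ the character $\eps$ is $\theta$ modulo $4$, so $\eps\in H^1(\Gamma)$ for every $p$. A class $a\notin H^1(\Gamma)$ is non-zero on some factor $\Z_p$ of $A$. By Lemma~\ref{lem:cup}(a), $a^\perp$ then meets a hyperplane of $V$ trivially, so $\dim a^\perp\leq1$. Hence $B\subseteq H^1(\Gamma)$, which settles the procyclic case.

In type III, every $a\in H^1(\Gamma)$ has $\dim a^\perp\geq d(\Gamma)-1\geq2$, so $B=H^1(\Gamma)$.

In types I and II write $\Gamma=\Gamma'*\Gamma''$, with both factors non-trivial products of blocks. Accordingly $H^1(\Gamma)=V'\oplus V''$ and $\eps=\eps'+\eps''$. For $a\in V'$ we have
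\[a^\perp\supseteq\langle a+\eps'\rangle\oplus V''.\]
Thus $a\in B$, except possibly when $a=\eps'\neq0$ and $\dim V''=1$. The same holds with the factors exchanged. Since $\eps\in B$, it suffices to show that one of $\eps'$ and $\eps''$ lies in $B$. The only remaining case is that $p=2$ and both factors are procyclic. Then one of them, say $\Gamma'$, is $\Z_2$. So $\eps'$ is orthogonal to all of $H^1(\Gamma)$, and it lies in $B$.
\end{proof}

\subsection{One step of the Frattini series}\label{subsec:step}
Let $\Gamma$ be a finitely generated pro-$p$ group and $N\leq\Phi(\Gamma)$ an open normal subgroup of $\Gamma$. Put
\[Q=\Gamma/N,\qquad P=\Gamma/\Phi(N),\qquad M=N/\Phi(N).\]
The symbols $R$, $I$ and $s$ refer to $Q$. Let $\mathfrak n$ be the kernel of $\F_p[[\Gamma]]\to R$, and consider the left $R$-module $Y=I_\Gamma/\mathfrak nI_\Gamma$. The $N$-homology of the augmentation sequence gives an exact sequence
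\[0\longrightarrow M\longrightarrow Y\longrightarrow I\longrightarrow0,\]
whose first map is $x\mapsto x-1$. Given a presentation of $\Gamma$ on generators $x_1,\dots,x_d$, Fox calculus identifies $Y$ with the quotient of $R^d$ by the submodule generated by the rows $(\partial r/\partial x_j)_j$, where $r$ runs over the relators. The $j$th basis vector corresponds to $x_j-1$. As in the proof of the Golod--Shafarevich theorem, we count dimensions along the powers of $I$. Put
\[y(T)=\sum_{i\geq1}\dim(I^{i-1}Y/I^iY)\,T^i.\]

\begin{lem}\label{lem:count}
One has $h_P-h_Q=y-f_Q+1$. The coefficient of $T^i$ in this polynomial is $\dim M_i/M_{i+1}$, where $M_i=M\cap D_i(P)$.
\end{lem}

\begin{proof}
The statement on the coefficients of $h_P-h_Q$ holds because $D_i(Q)$ is the image of $D_i(P)$. Since $I^{i-1}Y$ maps onto $I^i$, it remains to prove that
\[M\cap I^{i-1}Y=M_i.\]
For $x\in\Phi(N)$ we have $x-1\in\mathfrak n^2$, so we may assume that $\Gamma=P$. The module $I^{i-1}Y$ is the image of $I_P^i$, and hence contains $M_i$.

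Conversely, an element of the intersection is represented by some $z\in I_P^i\cap\mathfrak n$. Choose a Jennings system for $P$ which begins with lifts to $M$ of bases of all the $M_j/M_{j+1}$. Its remaining elements map to a Jennings system for $Q$. So $\mathfrak n$ is spanned by the monomials which involve an element of $M$, and $z$ is a combination of such monomials of weight at least $i$. Each of them begins with a factor $x-1$, where $x\in M$. If there is a second factor, the monomial lies in $\mathfrak nI_P$. If there is none, then $x\in M_i$. Hence the class of $z$ lies in $M_i$.
\end{proof}

\subsection{Comparing the two series}
Let $\Gamma$ be of type I, II or III. Put $d=d(\Gamma)$ and $Q_n=\Gamma/\Gamma^{\{n\}}$. For $n\geq3$ define
\[
c_n=\begin{cases}
s(Q_{n-1})+1&\text{in type I},\\
s(Q_{n-1})&\text{in type II},\\
s(Q_{n-1})+2-2^{n-2}&\text{in type III}.
\end{cases}
\]

\begin{lem}\label{lem:degree}
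For $n\geq3$, the polynomial $g=h_{Q_n}-h_{Q_{n-1}}$ has degree $c_n$.
\end{lem}

\begin{proof}
We apply \S\ref{subsec:step} with $N=\Gamma^{\{n-1\}}$, so that $Q=Q_{n-1}$, $P=Q_n$ and $g=y-f_Q+1$. Note that $\deg y\leq s+1$, and that $f_Q$ is monic of degree $s\geq2$.

\medskip
\emph{Type I.} One generator occurs in no relator, so $R$ is a direct summand of $Y$. Hence $I^sY\neq0$ and $\deg g=s+1$.

\medskip
\emph{Type II.} We first show that $I^sY=0$. The ideal $I^s$ is the one-dimensional socle of $R$. If $I^sY\neq0$, then $Y$ contains a copy of $R$. As $R$ is self-injective, there is then an epimorphism $\lambda\colon Y\to R$. The augmentation of the cocycle $x\mapsto\lambda(x-1)$ is a non-zero class $a\in H^1(\Gamma)$. By Shapiro's lemma, $a=\operatorname{cor}\alpha$ for some $\alpha\in H^1(N)$. Every $c\in H^1(\Gamma)$ vanishes on $N$, so
\[a\cup c=\operatorname{cor}(\alpha\cup\operatorname{res}c)=0.\]
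This contradicts Lemma~\ref{lem:cup}(b).

A free decomposition $\Gamma=\Gamma'*\Gamma''$ gives $Y=Y'\oplus Y''$. If $x$ belongs to a minimal generating set of $\Gamma'$, then $x-1\notin I^2$, so $I^{s-1}(x-1)\neq0$ in $R$ by \eqref{eq:ann}. Thus $I^{s-1}Y'\neq0$, and likewise $I^{s-1}Y''\neq0$. The coefficient of $T^s$ in $y$ is therefore at least $2$, and $\deg g=s$.

\medskip
\emph{Type III.} Here $Y=R^d/R\rho$ with $\rho_j\equiv\sum_ic_{ij}X_i\pmod{I^2}$. The entries $\rho_j$ span $I/I^2$, and $I^s\rho=0$. Let $w\in I^i\smallsetminus I^{i+1}$ with $i<s$. If every $w\rho_j$ were in $I^{i+2}$, we would have $wI\subseteq I^{i+2}$ and so $wI^{s-i}=0$, contrary to \eqref{eq:ann}. Hence $w\rho$ lies in $I^{i+1}R^d$ but not in $I^{i+2}R^d$. It follows that $y=dTf_Q-T^2(f_Q-T^s)$, that is,
\begin{equation}\label{eq:palin}
g=1+T^{s+2}-(1-dT+T^2)f_Q.
\end{equation}
In particular $T^{s+2}g(1/T)=g(T)$. So we must show that the lowest term of $g$ has degree $2^{n-2}$. By \eqref{eq:series} we have $N\leq D_{2^{n-2}}(\Gamma)$ and $\Phi(N)\leq D_{2^{n-2}+1}(\Gamma)$. In view of Lemma~\ref{lem:count}, it is enough to prove that
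\begin{equation}\label{eq:low}
\Gamma^{\{j+1\}}\not\leq D_{2^j+1}(\Gamma)\qquad\text{for all }j\geq1.
\end{equation}

For $p=2$, statement \eqref{eq:low} holds in $\Z_2$. This is a quotient of $\Gamma$, since $\Gamma$ has more generators than relators.

For odd $p$ we use the graded ring $\Lambda=\bigoplus_i I_\Gamma^i/I_\Gamma^{i+1}$. Its structure is known (compare \cite{Lab}), and can be recovered as follows. Modulo $T^{2^{n-2}}$, the polynomial $g$ vanishes and $f_Q$ agrees with the Hilbert series of $\Lambda$. Letting $n\to\infty$ in \eqref{eq:palin}, we see that this series is $(1-dT+T^2)^{-1}$. By \eqref{eq:dem}, the relation $[X_1,X_2]+\dots+[X_{d-1},X_d]=0$ holds in $\Lambda$. Order words lexicographically, with $X_1$ the largest letter. The relation shows that $\Lambda$ is spanned by the words which do not contain $X_1X_2$. These words are counted by the same series, so they form a basis. Thus $X_2,X_3,X_4$ generate a free associative algebra.

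In a free associative algebra, if $u,v,w$ are linearly independent and homogeneous of equal degree, then so are $[v,w],[w,u],[u,v]$. Apply this operation $j$ times to $X_2,X_3,X_4$. The corresponding iterated commutators of $x_2,x_3,x_4$ lie in $\Gamma^{\{j+1\}}$ and have non-zero leading terms of degree $2^j$. This proves \eqref{eq:low}.
\end{proof}

Lemma~\ref{lem:degree} concerns dimension subgroups. To return to the $p$-central series, we check that $p$th powers contribute nothing in the top degree.

\begin{prop}\label{prop:class}
For $n\geq3$, the group $Q_n$ has nilpotency class $c_n$, and $\nu_n(\Gamma)=c_n+1>n$.
\end{prop}

\begin{proof}
Put $c_2=1$. We prove by induction on $n\geq2$ that
\begin{equation}\label{eq:ind}
D_{c_n+1}(Q_n)=1,\qquad\gamma_{c_n}(Q_n)\neq1,\qquad c_n\geq2^{n-1}-1.
\end{equation}
By \eqref{eq:series} this suffices. The case $n=2$ is clear. Let $n\geq3$, and put $c=c_{n-1}$ and $s=s(Q_{n-1})$. We claim that $c_n>pc$.

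If $n=3$, then $c=1$ and $s=(p-1)d$. So $c_3\geq2p-1>p$ in type I, and $c_3\geq3(p-1)>p$ in types II and III.

If $n\geq4$, then $c\geq3$. The numbers $d_1,\dots,d_c$ of $Q_{n-1}$ are all positive, because $\gamma_i\leq D_{i+1}$ with $i\leq c$ would give $\gamma_c\leq D_{c+1}=1$. In types I and II we have $d_1\geq2$, so \eqref{eq:jen} yields
\[c_n\geq s\geq(p-1)\left(\frac{c(c+1)}2+1\right)\geq(p-1)(2c+1)>pc.\]
In type III we have $d_1\geq3$. Also $d_2\geq\binom d2-1\geq2$, since $\Gamma$ has one relator and $\Gamma^{\{n-1\}}\leq D_4(\Gamma)$. Hence
\[s\geq(p-1)\left(\frac{c(c+1)}2+4\right)\geq(p-1)(3c+1)>(p+1)c.\]
As $2^{n-2}\leq c+1$, we get $c_n\geq s+1-c>pc$. The claim is proved, and it gives $c_n\geq2^{n-1}-1$.

Since $\deg h_{Q_{n-1}}=c<c_n$, Lemma~\ref{lem:degree} shows that $D_{c_n}(Q_n)$ is the last non-trivial dimension subgroup of $Q_n$. Moreover $\lceil c_n/p\rceil>c$, so $D_{\lceil c_n/p\rceil}(Q_n)$ lies in the kernel of $Q_n\to Q_{n-1}$, which has exponent $p$. By \eqref{eq:series}, $\gamma_{c_n}(Q_n)=D_{c_n}(Q_n)\neq1$.
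\end{proof}

\begin{example}
For $\Gamma=G_{\Q_2}(2)$ we have $d=3$ and $f_{Q_2}=(1+T)^3$. Formula \eqref{eq:palin} gives $h_{Q_3}=3T+5T^2+5T^3$, so $s(Q_3)=28$. Thus $\nu_3(\Gamma)=4$ and $\nu_4(\Gamma)=27$.
\end{example}

\section{Arbitrary fields}\label{sec:general}

\subsection{A finiteness theorem}
For a module $U$ over a pro-$p$ group, killed by $p$, let $\ell(U)$ be the least length of a finite filtration whose factors have trivial action, or $\infty$ if there is none. This is the socle length of $U$.

The next inequality is a version of one proved for finite free complexes by Carlsson when $p=2$ \cite{Car}; see \cite{ABIM} for a general form. Our modules may be infinite-dimensional, so we include a proof. It uses Koszul objects, in the manner of \cite{BIKO}.

\begin{prop}\label{prop:loewy}
Let $G$ be a pro-$p$ group with $\cd G\leq e<\infty$. Let $N$ be a normal subgroup with $E=G/N\cong(\Z/p)^r$. Then
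\[r<\sum_{i=0}^e\ell(H^i(N)).\]
\end{prop}

\begin{proof}
Write $k=\F_p$, let $L$ be the sum on the right, and work in the derived category of all $k[E]$-modules. Let $C$ be the complex of $N$-invariants of an injective resolution of $k$ by discrete $k[G]$-modules. Then $H^i(C)=H^i(N)$, which vanishes for $i>e$. Truncating $C$ and filtering its cohomology, we obtain maps
\[0=C_0\to C_1\to\dots\to C_L=C\]
whose cones are shifts of modules with trivial action. For a finite $k[E]$-module $U$ we have $\Hom(U,C[i])=H^i(G,U^*)$, which is zero for $i>e$. So if $K$ is a complex with finite total cohomology, then $\Hom(K,C[i])=0$ for all large $i$.

The ring $H^*(E)$ is free over the polynomial ring $k[t_1,\dots,t_r]$, where the $t_j\in H^2(E)$ are the Bocksteins of a basis of $H^1(E)$. These classes act centrally on the derived category by tensor product. Let $K_0=k$, and let $\varphi_0\colon K_0\to C$ be the canonical map. It is non-zero on $H^0$.

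Suppose that $\varphi_{j-1}\colon K_{j-1}\to C$ has been constructed, where $j\le r$ and $K_{j-1}$ has finite total cohomology. Choose a power $z_j$ of $t_j$ whose degree $e_j>0$ is so large that $\Hom(K_{j-1},C[e_j])=0$. Form the triangle
\[K_{j-1}[-e_j]\xrightarrow{\ z_j\ }K_{j-1}\xrightarrow{\ u_j\ }K_j\longrightarrow K_{j-1}[1-e_j].\]
By the choice of $e_j$, we have $\varphi_{j-1}=\varphi_ju_j$ for some $\varphi_j\colon K_j\to C$. After $r$ steps,
\[\varphi_0=\varphi_ru_r\cdots u_1.\]

The sequence $z_1,\dots,z_r$ is regular on $H^*(E)$. If $\Ext^*(K_{j-1},k)$ is a shift of $H^*(E)/(z_1,\dots,z_{j-1})$, then $z_j$ acts injectively on it. The long exact sequence then shows that $u_j$ induces zero on $\Ext^*(-,k)$, and that $\Ext^*(K_j,k)$ is a shift of $H^*(E)/(z_1,\dots,z_j)$. By induction this holds for all $j$. A module $U$ with trivial action is a summand of a product of copies of $k$, so each $u_j$ also induces zero on $\Ext^*(-,U)$.

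Consequently, for any $\psi\colon K_j\to C_i$ with $i,j\geq1$, the composite $\psi u_j$ factors through $C_{i-1}$. If $r\geq L$, then $\varphi_0$ factors through $C_0=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:finite}
Put $F'=F$ for odd $p$, and $F'=F(\sqrt{-1})$ for $p=2$. Suppose that $e=\cd G_{F'}(p)$ is finite.
\begin{enumerate}
\item[(a)] If $F^{\{3\}}\subseteq F^{(m)}$ with $m\geq3$, then $\dim V\leq e+1+(m-2)\binom{e+1}2$.
\item[(b)] One has $\dim V/B\leq e$.
\end{enumerate}
The hypothesis holds whenever $F$ has finite transcendence degree over its prime field.
\end{thm}

\begin{proof}
Let $G=G_F(p)$ and $G'=G_{F'}(p)$.

(a) Let $N$ be a subgroup with $\Phi(G)\leq N\leq G'$ and $|G':N|=p^r$. Then
\[\gamma_m(G)\leq G^{(m)}\leq G^{\{3\}}\leq\Phi(N).\]
So $N/\Phi(N)$ has a filtration with $m-1$ factors on which $G$ acts trivially, and by duality $\ell(H^1(N))\leq m-1$. By the norm residue theorem, $H^i(N)$ is a quotient of $H^1(N)^{\otimes i}$. The tensor product filtration gives $\ell(H^i(N))\leq i(m-2)+1$. Proposition~\ref{prop:loewy}, applied to $G'$, now yields
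\[r\leq e+(m-2)\binom{e+1}2.\]
This bounds the rank of $G'/\Phi(G)$, and $|G:G'|\leq p$.

(b) If $a\in V\smallsetminus B$, then $a+\eps\neq0$ and $\dim a^\perp\leq1$, so $a^\perp=\langle a+\eps\rangle$. Hence $a\cup c=0$ always implies $a\wedge c=0$ in $\bigwedge^2(V/B)$. We therefore obtain an epimorphism
\[H^*(G)=K^M_*(F)/p\longrightarrow\textstyle\bigwedge^*(V/B)\]
which kills $\eps$. If $G'=G$, then $H^{e+1}(G)=0$. Otherwise $G'=\ker\eps$, and the exact sequence $H^e(G)\to H^{e+1}(G)\to H^{e+1}(G')=0$ gives $H^{e+1}(G)=\eps\cup H^e(G)$. In both cases $\bigwedge^{e+1}(V/B)=0$.

Finally, if $F$ has transcendence degree $t$, then the absolute Galois group of $F'$ has $p$-cohomological dimension at most $t+2$ \cite[Ch.~II, \S4]{Ser}. It has the same $\F_p$-cohomology as $G'$, so $e\leq t+2$.
\end{proof}

\subsection{Proofs of Theorems A and B}
Let $F_i$ run over the subfields of $F$ which have finite transcendence degree and are algebraically closed in $F$. They contain the $p$th roots of unity and form a directed family with union $F$. Put $G=G_F(p)$ and $G_i=G_{F_i}(p)$. The restriction maps $G\to G_i$ are surjective and respect the orientations, and $G=\varprojlim G_i$. Thus $H^*(G)=\varinjlim H^*(G_i)$, and the maps on $H^1$ are injective. It follows that
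\begin{equation}\label{eq:union}
B(F)=\bigcup_iB(F_i).
\end{equation}

\begin{proof}[Proof of Theorem~B]
(a) Each $F_i$ has $b(F_i)\leq1$, so $G_i$ is finitely generated by Theorem~\ref{thm:finite}(b). By Proposition~\ref{prop:normal} and Lemma~\ref{lem:semi}, $G_i^{(n)}=G_i^{\{n\}}$ for all $i$. Hence $G^{(n)}=G^{\{n\}}$.

(b) As $F^{\{3\}}\subseteq F^{\{n\}}$, we may take $n=3$. Suppose that $\nu_3(G)\leq m$. Then $\nu_3(G_i)\leq m$ for all $i$, so each $G_i$ is finitely generated by Theorem~\ref{thm:finite}(a). If $b(F_i)\geq2$, then Propositions~\ref{prop:normal} and~\ref{prop:class} give $\nu_3(G_i)>(p-1)b(F_i)$. So the numbers $b(F_i)$ are bounded, and $b$ is finite by \eqref{eq:union}.

(c) Since $B\otimes B$ is finite, we can fix $i$ such that, for all $j\geq i$, we have $B(F_j)=B$ and the span of the products of elements of $B$ in $H^2(G_j)$ injects into $H^2(G)$. By Theorem~\ref{thm:finite}(b) and Proposition~\ref{prop:normal}, for $j\geq i$ we have
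\[G_j=A_j\rtimes_\theta\Gamma_j,\qquad H^1(\Gamma_j)=B,\]
with $\Gamma_j$ of type I, II or III. Since $H^2(\Gamma_j)$ is generated by cup products, it is identified with $B\cup B$.

Put $\Gamma=\Gamma_i$, and let $\pi_j\colon G_j\to\Gamma$ and $\pi\colon G\to\Gamma$ be the projections. The restriction $\pi_j|_{\Gamma_j}$ induces isomorphisms on $H^1$ and $H^2$. It is therefore an isomorphism of pro-$p$ groups, by the five-term exact sequence. Its inverse $\sigma_j$ is a section of $\pi_j$. As $\Gamma$ is finitely generated, the homomorphic sections of $\pi_j$ form a compact set. The inverse limit of these sets is non-empty, so $\pi$ splits.

To identify $A=\ker\pi$, consider for an oriented group $\Delta$ the abelian subgroup
\[Z_\theta(\Delta)=\{x\in\ker\theta:\ gxg^{-1}=x^{\theta(g)}\text{ for all }g\in\Delta\}.\]
Oriented epimorphisms respect these subgroups, and $Z_\theta(G_j)$ contains both $A_j$ and $Z_\theta(\Gamma_j)$. Every element of $\ker\pi_j$ has the form $a\cdot\sigma_j\pi_j(a)^{-1}$ with $a\in A_j$, and $\sigma_j\pi_j(a)\in Z_\theta(\Gamma_j)$. Hence $\ker\pi_j\leq Z_\theta(G_j)$. In the limit $A\leq Z_\theta(G)$, so $G=A\rtimes_\theta\Gamma$.

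Lemma~\ref{lem:semi} and Proposition~\ref{prop:class} now give $\nu_n(G)=c_n+1$. By Lemma~\ref{lem:cup}(b), the three cases in the statement are types I, II and III, in this order.
\end{proof}

\begin{proof}[Proof of Theorem~A]
If $b\leq1$, both conditions hold for all $m\geq3$; recall that $b=1$ requires $p=2$. If $b$ is infinite, both fail. Otherwise $\Gamma/\Gamma^{\{2\}}\cong(\Z/p)^b$, so $s=(p-1)b$ in Theorem~B(c) with $n=3$. In each of the three cases the least $m$ is $(p-1)b+\delta+1$.
\end{proof}

\subsection{The optimal characterization of $p$-rigid fields}

\begin{proof}[Proof of Corollary~C]
Let $S$ be the free pro-$p$ group of rank $2$, and put $Q_n=S/S^{\{n\}}$. For this group $Y=R^2$, so Lemma~\ref{lem:count} gives
\[h_{Q_{n+1}}=h_{Q_n}+1+(2T-1)f_{Q_n}\qquad(n\geq2).\]
For any finite $p$-group $Q$, formula \eqref{eq:jen} and the symmetry of $f_Q$ give
\[h_Q(1)=\log_p|Q|,\quad h_Q'(1)=\frac{s(Q)}{p-1},\quad f_Q(1)=|Q|,\quad f_Q'(1)=\frac{s(Q)|Q|}2.\]
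Evaluating the recursion and its derivative at $T=1$, we find that $|Q_n|$ and $s(Q_n)$ satisfy \eqref{eq:rec}. The initial values agree, so $s(Q_n)=s_n$. Since $S$ is of type I, $\nu_n(S)=s_{n-1}+2>n$.

If $F$ is $p$-rigid, then $F^{\{n\}}=F^{(n)}\subseteq F^{(s_{n-1}+1)}$. Suppose that $F$ is not $p$-rigid. By Theorem~B(b) we may assume that $2\leq b<\infty$, so that $G_F(p)$ maps onto a group $\Gamma$ of type I, II or III.

We claim that $\Gamma$ maps onto $S$. In type III, kill every generator in \eqref{eq:dem} other than $x_2$ and $x_4$. For odd $p$, induction on the construction shows that every non-trivial group of elementary type maps onto $\Z_p$. This proves the claim in types I and II. Hence $\nu_n(G_F(p))\geq s_{n-1}+2$.

Finally, $G_{\mathbb C(t)}(p)$ is free of infinite rank, so it has a subgroup isomorphic to $S$. The fixed field $F$ of this subgroup has $b=2$ and satisfies $F^{\{n\}}\subseteq F^{(s_{n-1}+2)}$ for every $n\geq3$.
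\end{proof}

\subsection{The socle length of $J$}

\begin{cor}
If $b\geq2$, then $\ell(J)=(p-1)b+\delta-1$. If $b\leq1$, then $G_F(p)$ acts trivially on $J$.
\end{cor}

\begin{proof}
Let $G=G_F(p)$. By Kummer theory $J$ is dual to $M=G^{\{2\}}/G^{\{3\}}$. For $m\geq2$, the image of $G^{(m)}$ in $M$ is the closure of $I_G^{m-2}M$. So $\ell(J)\leq m-2$ if and only if $F^{\{3\}}\subseteq F^{(m)}$, and Theorems~A and~B apply.
\end{proof}

\begin{rem}
For a finite extension of $\Q_p(\zeta_p)$ we have $B=V$ and $\delta=0$, and we recover Eimer's formula \cite[Prop.~C]{Eimer}.

For $p=2$ and finite $V$, the identity $\ell(J)+\cd G=\dim V+1$ was verified in \cite{AGKM} for several families of fields. If $b\geq2$, then $G=\Z_2^{\dim V-b}\rtimes_\theta\Gamma$ has cohomological dimension $\dim V-b+\cd\Gamma$. Therefore
\[\ell(J)+\cd G=\dim V+1+(\cd\Gamma+\delta-2).\]
For these fields the left side is always at least $\dim V+1$. Equality holds exactly when $\Gamma$ is free, or when $\delta=0$ and $\cd\Gamma=2$.
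\end{rem}

\end{document}
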